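# Exact Characteristic Function for Critical Relaxations of the Potts Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The imaginary-time relaxation of the critical $q$-state Potts chain, $q=2,3,4$, is studied analytically for an uncorrelated initial state with arbitrary magnetization. We prove that the initial magnetization enters the evolving state only through a shift of time, up to an error of third order, and we give this shift in closed form. It determines exactly the characteristic function of generalized dynamic scaling, which for the three-state model is algebraic. For the infinite Ising chain the generalized scaling relation is proved uniformly in the initial magnetization.

---

A system quenched to its critical point remembers its initial magnetization $m_0$ for a macroscopic time. Janssen, Schaub and Schmittmann [1] showed that a small $m_0$ is rescaled to $b^{x_0}m_0$ when lengths are divided by $b$. Zheng [2] proposed that scaling survives for arbitrary $m_0$. At the critical temperature his relation for the moments of the magnetization reads

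$$M^{(k)}(t,L,m_0)=b^{-k\beta/\nu}M^{(k)}\big(b^{-z}t,\;b^{-1}L,\;\chi(b,m_0)\big).\tag{1}$$

He measured the characteristic function $\chi$ for the three-state Potts model with heat-bath dynamics. To isolate the dependence on $m_0$ he used

$$M_d^{(k)}=M^{(k)}(t,L,1)-M^{(k)}(t,L,m_0),\qquad U_d=M_d^{(2)}/[M_d^{(1)}]^2 .\tag{2}$$

He left open the analytic derivation of (1) and of $\chi$.

Ritschel and Czerner [3] suggested that $\chi$ results from a linear rescaling of the initial magnetic field. The crossover at small $m_0$ was solved for the spherical model [4]. The theory was later carried over to relaxation in imaginary time [5], where Zhang, Yin and Zhong [6] obtained $\chi$ in a mean-field approximation and measured it for the Ising chain. To our knowledge, $\chi$ has not been derived for any Ising or Potts model beyond mean-field theory.

In this letter we derive it for the two-, three- and four-state Potts models. The dynamics is the imaginary-time relaxation of [5,6], with $z=1$ and the static exponents of the two-dimensional Potts model. We do not solve the heat-bath dynamics of [2]. Our main theorem is unconditional and applies to all observables at once. For finite $L$ it reduces the generalized scaling of (2) to ordinary finite-size scaling at $m_0=1$. For the infinite Ising chain no scaling assumption is needed.

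Several ideas come from earlier work. These are commuting transfer matrices and their inversion identity [7], the use of such matrices to generate boundary states [8], and the description of an initial state by an extrapolation time [9]. The leading form of the low-lying eigenvalues in Lemma 2 is also familiar from calculations that assume the location of their zeros [10]. Here the zeros are controlled rigorously, with a uniform error bound.

On a ring of $L\ge4$ spins $\sigma_j=1,\dots,q$, the critical Hamiltonian is

$$H=-\sum_j\big(\delta_{\sigma_j,\sigma_{j+1}}+P_j\big),$$

where $P_j$ acts on spin $j$ by the matrix with all entries $1/q$. The initial state is

$$\Omega_r=\bigotimes_j\Big(|1\rangle+r\sum_{a\ne1}|a\rangle\Big),\qquad r=\sqrt{\frac{1-m_0}{1+(q-1)m_0}},\qquad 0<m_0\le1 .$$

Its spins are independent with magnetization $m_0$, and $\Omega_0$ is the ordered state. We put

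$$\psi(t,m_0)=\frac{e^{-tH}\Omega_r}{\|e^{-tH}\Omega_r\|},\qquad M^{(k)}=\langle\psi|\hat m^k|\psi\rangle,\qquad \hat m=\frac1L\sum_j\frac{q\delta_{\sigma_j,1}-1}{q-1}.$$

Write $\sqrt q=2\cos\lambda$ and $[u]=\sin\lambda u/\sin\lambda$. For $q=4$ the limit $\lambda\to0$ is understood, so that $[u]=u$. We define a time $\ell(m_0)$ by

$$r=\frac{[u][1-u]}{[1+u][2-u]},\qquad \ell=\gamma\sin\pi u,\qquad\gamma=\frac{\sqrt q\,\lambda}{\pi\sin\lambda}.\tag{3}$$

The parameter $u$ runs along the real axis from $0$ to $\frac12$, and then up the line $\frac12+iy$. On this path $r$ increases from $0$ to $1$, and $\ell$ from $0$ to $\infty$.

For $q<4$ one has $r=(\xi-\cos\lambda)/(\xi-\cos3\lambda)$ with $\xi=\cos\lambda(2u-1)$. Moreover $\sin\pi u$ equals $2\xi^2-1$ for $q=2$ and $4\xi^3-3\xi$ for $q=3$. Eliminating $u$ gives

$$\ell=\frac q{q-1}\left[\frac1{(1-r)^q}-\frac1{1-r}\right]\quad(q=2,3),\qquad \ell=\frac2\pi\cosh\left(\pi\sqrt{\frac{2r}{1-r}-\frac14}\right)\quad(q=4).\tag{4}$$

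**Theorem 1.** *For every $\vartheta_0>0$ there is a constant $C$ such that, for all $L$, all $t\ge\vartheta_0L$ and all $0<m_0\le1$,*

$$\|\psi(t,m_0)-\psi(t+\ell,1)\|\le C(\ell/L)^3 .\tag{5}$$

*Moreover, for every $k$,*

$$\big|M^{(k)}(t,L,m_0)-M^{(k)}(t+\ell,L,1)\big|\le C(\ell/L)^3\sqrt{M^{(2k)}(t,L,1)} .\tag{6}$$

**Corollary.** *Assume ordinary finite-size scaling for the ordered start. That is, $A_L^kM^{(k)}(\vartheta L,L,1)\to\Phi_k(\vartheta)$ for all $k$ and all $\vartheta>0$, where $A_L/A_{L/b}\to b^{\beta/\nu}$. Then, as $L\to\infty$ and $\ell/L\to0$,*

$$A_L^k\,M_d^{(k)}(\vartheta L,L,m_0)=\frac\ell L\,\big(-\Phi_k'(\vartheta)+o(1)\big).\tag{7}$$

*Hence, for fixed $0<m_0<1$ and wherever $\Phi_k'\ne0$, the difference $M_d^{(k)}$ obeys (1) asymptotically if and only if*

$$\ell\big(\chi(b,m_0)\big)=\ell(m_0)/b .\tag{8}$$

*Where $\Phi_1'$ and $\Phi_2'$ are nonzero, the same $\chi$ leaves $U_d$ asymptotically invariant.*

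Equations (4) and (8) give the characteristic function. We now turn to the proofs. The letters $c,C$ denote positive constants that do not depend on $L$, $t$, $m_0$ or the eigenstate considered.

Introduce the critical Potts weights and their transfer matrix,

$$W_u(a,d)=[1-u]+\sqrt q\,[u]\,\delta_{ad},\qquad \overline W_u=W_{1-u}/\sqrt q,$$

$$T(u)_{\sigma'\sigma}=\prod_j\overline W_u(\sigma'_j,\sigma_j)\,W_u(\sigma'_j,\sigma_{j+1}).$$

By the star–triangle relation the matrices $T(u)$ commute [7]. Directly from the definition,

$$T(0)=1,\qquad T'(0)=-\pi\gamma H+\text{const},\qquad T(1-u)=T(u)^{\mathsf T}S,$$

where $S=T(1)$ is the translation. The $T(u)$ are therefore normal and have a common orthonormal eigenbasis with $H$.

Let $T(u)$ act on the ordered state. Each new spin then sees two spins in state 1. Using $[1+u]=[1-u]+\sqrt q\,[u]$ we find

$$T(u)\,\Omega_0=\big([1+u][2-u]/\sqrt q\big)^L\,\Omega_r ,\tag{9}$$

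with $r$ given by (3). Thus every initial state is obtained from the ordered one by an operator that commutes with the evolution.

Expand $\Omega_0=\sum_nc_n|n\rangle$, where $c_n>0$ and the $|n\rangle$ are its normalized projections onto the joint eigenspaces. Denote the eigenvalues by $E_n$ and $\Lambda_n(u)$. The ground state $|0\rangle$ is a positive vector by the Perron–Frobenius theorem, so it occurs in this expansion. The right side of (9) is invariant under $u\to1-u$, and $S|n\rangle=|n\rangle$. Hence $\Lambda_n(1-u)=\Lambda_n(u)$, the transpose $T(u)^{\mathsf T}$ has the same eigenvalue on $|n\rangle$, and $\Lambda_n(\bar u)=\overline{\Lambda_n(u)}$.

**Lemma 1.** *Let $\omega=[1+u][1-u]$. For $|\mathrm{Re}\,u|\le\frac12$,*

$$\big|\omega^{-2L}\Lambda_n(u)\Lambda_n(-u)-1\big|\le12\,|\tan(\pi u/2)|^{2L}.\tag{10}$$

*Proof.* The entries of $T(-u)^{\mathsf T}T(u)$ are $\prod_jG(\sigma_j,\sigma'_j;\sigma_{j+1},\sigma'_{j+1})$, where

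$$G(a,a';d,d')=\sum_p\overline W_u(p,a)\,\overline W_{-u}(p,a')\,W_u(p,d)\,W_{-u}(p,d').$$

We have $W_u(p,d)W_{-u}(p,d)=\omega$ and $\sum_p\overline W_u(p,a)\overline W_{-u}(p,a')=\omega\delta_{aa'}$. So $G=\omega^2\delta_{aa'}$ when $d=d'$. Going around the ring, a nonzero entry requires $\sigma$ and $\sigma'$ to agree everywhere or nowhere. Therefore

$$T(-u)^{\mathsf T}T(u)=\omega^{2L}+R(u),$$

where $R$ connects only configurations that differ at every site.

For $a\ne d$, let $v_{ad}\in\mathbb C^q$ be the vector $[1+u]\mathbf e_a-[1-u]\mathbf e_d$ with its mean subtracted. For $a\ne a'$ and $d\ne d'$, multiplying out the weights gives

$$\overline W_u(p,a)\overline W_{-u}(p,a')=\frac{[u]}{\sqrt q}\,v_{a'a}(p),\qquad W_u(p,d)W_{-u}(p,d')=\text{const}+\sqrt q\,[u]\,v_{dd'}(p).$$

Thus $G=[u]^2\sum_pv_{a'a}(p)\,v_{dd'}(p)$. In particular $R$ vanishes to order $2L$ at $u=0$.

The Hermitian scalar products of these vectors are

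$$\langle v_{ad},v_{ad'}\rangle=|[1+u]|^2-|[u]|^2+|[1-u]|^2\,\delta_{dd'} .$$

On the line $\mathrm{Re}\,u=-\frac12$ the first two terms cancel. For fixed $a$ the vectors $v_{ad}$ are then orthogonal, with length $|[1-u]|$. So for fixed $a'$ and $d$, the matrix $G$ with indices $a\ne a'$ and $d'\ne d$ has norm at most $|[u][1-u]|^2=|\omega|^2$.

Now fix the pair $(\sigma_1,\sigma_1')$ and set $\sigma_{L+1}=\sigma_1$. The corresponding part of $R$ is a product of $L$ steps, followed by the projection onto $\sigma'_{L+1}=\sigma'_1$. Step $j$ replaces $\sigma_j$ by $\sigma'_{j+1}$ with amplitude $G$, while $\sigma'_j$ and $\sigma_{j+1}$ are spectators. Each step has norm at most $|\omega|^2$. There are $q(q-1)\le12$ pairs, so $\|R\|\le12|\omega|^{2L}$ on this line.

The function inside the modulus on the left of (10) is an eigenvalue of $\omega^{-2L}R$. It is even, analytic and bounded in the strip, has modulus at most 12 on its edges, and vanishes to order $2L$ at $0$. Divide it by $\tan^{2L}(\pi u/2)$, which has modulus one on the edges, and apply the maximum principle. ∎

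We normalize the eigenvalues by Baxter's partition function per spin [7],

$$\kappa(u)=[1-u]^2\exp\left(2\int_0^\infty\frac{\sinh 2ux\;\sinh(\pi/\lambda-1)x}{x\,\sinh(\pi x/\lambda)\,\cosh x}\,dx\right).$$

It satisfies $\kappa(1-u)=\kappa(u)$ and $|\kappa(iy)|=|[1+iy]|^2$. On the strip $0\le\mathrm{Re}\,u\le1$ it is analytic and has no zeros, and $\log\kappa=O(1+|u|)$. It is positive on the path used in (3).

From the exact solution we need only the fact that $\Lambda_0(\frac12)^{1/L}\to\kappa(\frac12)$. This is the free energy of the self-dual square-lattice Potts model. It equals that of the six-vertex model [7], for which a rigorous derivation is given in [11].

The map $\zeta=\sin\pi u$ sends the strip onto the half-plane $\mathrm{Re}\,\zeta\ge0$ and identifies $u$ with $1-u$. Hence

$$f_n(\zeta)=\Lambda_n(u)/\kappa(u)^L$$

is analytic on the closed half-plane, is real for real $\zeta$, has finitely many zeros, and has $f_n(0)=1$. On the boundary $\zeta=i\eta=i\sinh\pi y$ we have $\tanh(\pi|y|/2)\le(1+1/|\eta|)^{-1}$. So (10) gives

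$$\big||f_n(i\eta)|^2-1\big|\le12\,(1+1/|\eta|)^{-2L}.\tag{11}$$

By the Phragmén–Lindelöf principle in the strip, $|f_n|\le4$ on the half-plane. Put

$$\varepsilon_n=-f_n'(0),\qquad\Delta_n=|\varepsilon_n|+1/L .$$

The formula for $T'(0)$ shows that $\varepsilon_n-\varepsilon_0=\gamma(E_n-E_0)$.

**Lemma 2.** *For $0\le\zeta\le c/\Delta_n$ one has $f_n(\zeta)=\exp\big(-\varepsilon_n\zeta+O(\Delta_n^3\zeta^3)\big)$. Moreover $|\varepsilon_0|\le C/L$.*

*Proof.* We drop the index $n$. Let $z_j$ be the zeros of $f$ and put $\mu_j=2\,\mathrm{Re}\,z_j/|z_j|^2$. Split $g(\eta)=\log|f(i\eta)|$ into its positive and negative parts, $g=g_+-g_-$. The factorization theorem for bounded analytic functions [12] gives, for $\zeta>0$,

$$\log|f(\zeta)|=-\sum_j\mathrm{artanh}\frac{\mu_j\zeta}{1+\zeta^2/|z_j|^2}+\frac1\pi\int\frac{\zeta\,g(\eta)}{\zeta^2+\eta^2}\,d\eta-\alpha\zeta,\qquad\alpha\ge0 .\tag{12}$$

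By (11), the quantity $12(1+1/|\eta|)^{-2L}$ bounds $g_+$ everywhere, and it bounds $g_-$ for $|\eta|\le L/4$. Its integrals against $\eta^{-2}$ and $\eta^{-4}$ are $O(L^{-1})$ and $O(L^{-3})$. Dividing (12) by $\zeta$ and letting $\zeta\to0$, we obtain

$$D:=\sum_j\mu_j+\frac1\pi\int\frac{g_-}{\eta^2}\,d\eta+\alpha=\varepsilon+O(1/L).\tag{13}$$

All terms of $D$ are nonnegative, and $D\le C\Delta$.

Next we locate the zeros. Let $z=\sin\pi(x+iy)$ be one of them, with $0\le x\le\frac12$. At this point (10) forces $12|\tan(\pi u/2)|^{2L}\ge1$. Since

$$|\tan(\pi u/2)|^2=\frac{\cosh\pi y-\cos\pi x}{\cosh\pi y+\cos\pi x}\le\exp\left(-\frac{2\cos\pi x}{\cosh\pi y}\right),$$

it follows that $\cosh\pi y\ge\frac45L\cos\pi x$. There are two cases.

- If $\cos\pi x>\frac12$, then $|z|\ge|\sinh\pi y|\ge L/4$.
- If $\cos\pi x\le\frac12$, then $\mathrm{Re}\,z\ge\frac{\sqrt3}2\cosh\pi y\ge\frac{\sqrt3}2|z|$. Hence $1/|z|\le2\,\mathrm{Re}\,z/|z|^2\le D$.

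In both cases $|z|\ge c/\Delta$ and $|z|\ge\sqrt3/2$.

For $\zeta\le c/\Delta$, with a smaller $c$, the $j$-th term of the sum in (12) is therefore $\mu_j\zeta\,(1+O(\Delta^2\zeta^2))$. Replacing the kernel of the integral by $\zeta/\eta^2$ costs at most

$$\zeta^3\int\frac{|g|}{\eta^4}\,d\eta\le\zeta^3\left(\frac C{L^3}+\frac{16}{L^2}\int\frac{|g|}{\eta^2}\,d\eta\right)\le C\Delta^3\zeta^3 .$$

The terms linear in $\zeta$ add up to $-\varepsilon\zeta$. Since $f$ has no zero on this interval, it is positive there. This proves the first claim.

For the second, let $V_L=T(\frac12)T(\frac12)^{\mathsf T}$. This matrix is positive semidefinite. Its largest eigenvalue is $\Lambda_0(\frac12)^2$, because $|0\rangle$ is a positive vector. The traces of $V_L^N$ and of $V_N^L$ are partition functions of the same isotropic torus, so

$$\mathrm{Tr}\,V_L^N=\mathrm{Tr}\,V_N^L\ge\|V_N\|^L .$$

Taking $N$-th roots and letting $N\to\infty$ gives $\Lambda_0(\frac12)\ge\kappa(\frac12)^L$, that is, $f_0(1)\ge1$.

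Now put $\zeta=1$ in (12). Since $|z_j|\ge\sqrt3/2$ and $\int_{|\eta|\le1}g_-\eta^{-2}d\eta\le C/L$, we get

$$0\le\log f_0(1)\le-cD+C/L .$$

So $D\le C/L$ for the ground state, and (13) gives $|\varepsilon_0|\le C/L$. ∎

It remains to show that only energies of order $1/L$ matter.

**Lemma 3.** *For $t\ge\vartheta_0L$ one has $\sum_n(c_n/c_0)^2e^{-t(E_n-E_0)}\le C$.*

*Proof.* The sum decreases with $t$, so take $t=\vartheta_0L$. Expanding $e^{-tH}$ gives the random-cluster model on the space-time cylinder. Bridges have rate 1, cuts have rate $1/q$, and each cluster has weight $q$ and a uniformly random colour [13].

For this model and $1\le q\le4$, Duminil-Copin, Li and Manolescu [14] proved the strong RSW property. A rectangle of fixed shape is crossed, by a cluster or by a dual cluster, with probability at least $c$. This holds uniformly in its size and in the boundary conditions imposed at a proportional distance.

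Take a cylinder with free ends and let its length tend to infinity. Let $B_t$ be the event that all spins at time $t$ equal 1. The sum in the lemma equals $\mathbb P(B_t\mid B_0)/\mathbb P(B_t)$.

Let $Q$ be the event that no cluster joins the rows $0$ and $t$. Given $B_0\cap B_t$, the slab between these rows has wired boundary conditions. A bounded number of dual crossings in the middle of the slab form a circuit around the cylinder. By RSW and the FKG inequality, $\mathbb P(Q\mid B_0\cap B_t)\ge c$. Hence

$$c\,\mathbb P(B_t\mid B_0)\le\mathbb P(B_t\cap Q\mid B_0).$$

Given $B_0$, reveal everything connected to row $0$. On $Q$ this set avoids row $t$, and its complement carries the measure with free boundary conditions. The conditional probability of $B_t$ is then the mean of $q^{-N}$, where $N$ is the number of clusters meeting row $t$. This function increases with the connections. By comparison of boundary conditions, its mean is at most its mean on the whole cylinder, which is $\mathbb P(B_t)$. ∎

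*Proof of Theorem 1.* Put $\zeta=\ell/\gamma$. We may assume $\zeta\le L$, since otherwise (5) is trivial. We claim that for every $n$

$$\big|f_n(\zeta)-e^{-\varepsilon_n\zeta}\big|\le C(\Delta_n\zeta)^3\le C(\zeta/L)^3\big(1+L(E_n-E_0)\big)^3 .\tag{14}$$

For $\Delta_n\zeta\le c$ this is Lemma 2. Otherwise it holds because $|f_n|\le4$ and $e^{-\varepsilon_n\zeta}\le e^{-\varepsilon_0\zeta}\le C$.

Consider the vectors

$$X=\sum_n\frac{c_n}{c_0}\,e^{-t(E_n-E_0)}f_n(\zeta)\,|n\rangle,\qquad Y=\sum_n\frac{c_n}{c_0}\,e^{-t(E_n-E_0)}e^{-\varepsilon_n\zeta}\,|n\rangle .$$

By (9), $X$ is a positive multiple of $\psi(t,m_0)$. Since $(\varepsilon_n-\varepsilon_0)\zeta=\ell(E_n-E_0)$, the vector $Y$ is a positive multiple of $\psi(t+\ell,1)$. Also $\|Y\|\ge e^{-\varepsilon_0\zeta}\ge c$.

In $\|X-Y\|^2$, one factor $e^{-t(E_n-E_0)}$ absorbs the polynomial in (14), and the other is summed by Lemma 3. Thus $\|X-Y\|\le C(\zeta/L)^3$. Normalizing the two vectors gives (5).

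For unit vectors $\psi,\psi'$, the two expectations of $\hat m^k$ differ by at most

$$\|\psi-\psi'\|\,\big(\|\hat m^k\psi\|+\|\hat m^k\psi'\|\big).$$

So (6) follows if the moments increase with $m_0$ and, at $m_0=1$, decrease with $t$.

To see this, let $w=(q\delta_{\sigma,1}-1)/(q-1)$ for a uniformly random colour $\sigma$. Then $0\le\langle w^i\rangle\le1$ and $\langle w^{i+j}\rangle\ge\langle w^i\rangle\langle w^j\rangle$. Each moment is therefore the mean of an increasing function of the cluster configuration. The initial state ties the ends of the world lines to colour 1, with a weight that increases with $m_0$. Both monotonicities now follow from the comparison inequalities [13]. ∎

*Proof of the Corollary.* Put $O=(A_L\hat m)^k$, $\psi_\vartheta=\psi(\vartheta L,1)$ and $F_L(\vartheta)=\langle\psi_\vartheta|O|\psi_\vartheta\rangle$. On compact sets of $\vartheta>0$, Lemma 3 bounds the norms of the first two derivatives of $\psi_\vartheta$. The hypothesis and the monotonicity in $t$ bound $\|O\psi_\vartheta\|$ and $\|O^2\psi_\vartheta\|$. Hence

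$$\|O(\psi_\vartheta-\psi_{\vartheta'})\|^2\le\|\psi_\vartheta-\psi_{\vartheta'}\|\;\|O^2(\psi_\vartheta-\psi_{\vartheta'})\|\le C|\vartheta-\vartheta'| .$$

So the derivatives $F_L'=2\langle\partial_\vartheta\psi_\vartheta|O\psi_\vartheta\rangle$ are bounded and equicontinuous. They therefore converge locally uniformly to $\Phi_k'$.

By (6), the left side of (7) equals $F_L(\vartheta)-F_L(\vartheta+\ell/L)+O(\ell^3/L^3)$. This proves (7). Inserting (7) into (1), the ratio of the two sides tends to $\ell(m_0)/(b\,\ell(\chi))$, which gives (8). The claim for $U_d$ follows by taking $k=1,2$. ∎

The corollary covers every fixed $m_0>0$, but not the crossover region where $\ell$ is comparable with $t$. For the Ising chain we can include this region and remove the hypothesis. Let $M(t,m_0)$ and $M_d(t,m_0)$ be the first moment and its difference at $L=\infty$. Define

$$\varphi_y(x)=\frac\pi2-2\arctan\left(\frac{1-yx}{1+yx}\,e^{-2x}\right),$$

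$$I[\varphi]=\frac1{4\pi^2}\iint_{x,x'\ge0}\log|x^2-x'^2|\;d\varphi(x)\,d\varphi(x'),\qquad F(y)=e^{I[\varphi_y]} .$$

**Theorem 2.** *For $q=2$ and $t\ge1$, uniformly in $0<m_0<1$,*

$$M=t^{-1/8}F(\ell/t)\,\big(1+O(1/t)\big),\qquad M_d=t^{-1/8}\big[F(0)-F(\ell/t)\big]\big(1+O(1/t)\big).$$

*Both therefore obey (1), with the function (8), up to a relative error $O(1/t)$.*

*Proof.* We use the standard free-fermion solution [15]. Put $s=\sqrt{1-m_0^2}$, so that (4) reads $\ell=s/(1-s)$. The two parity components of $\Omega_r$ are ground states of the XY chain on its factorization circle. They are Gaussian states with Bogoliubov angle $\Theta(k,0)=2\arg(1-se^{-ik})$.

For $0<k<\pi$, the ground state of $H$ has angle $\Theta_\infty=(\pi-k)/2$ and mode energy $p=2\sin(k/2)$. The evolution multiplies $\tan\frac12(\Theta_\infty-\Theta)$ by $e^{-2tp}$. Evaluating this tangent at $t=0$ gives

$$\tan\frac{\Theta_\infty-\Theta(k,t)}2=\sqrt{\frac{2-p}{2+p}}\;\frac{1-\ell p}{1+\ell p}\;e^{-2tp}.\tag{15}$$

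The angle $\Theta(k,t)$ extends to a smooth, odd, periodic function of $k$. As $L\to\infty$, the two-spin correlation in either parity sector becomes the Toeplitz determinant with symbol $e^{i\Theta}$. At large distance it tends to $M^2$, since at fixed $t$ the system is a strip of finite width.

Write $\Theta=\sum_{j\ge1}b_j\sin jk$. The strong Szegő theorem gives $\log M=-\frac18\sum_jjb_j^2$. Here

$$jb_j=\frac2\pi\int_0^\pi\cos jk\;d\varphi,\qquad\varphi=\Theta+\frac k2,$$

and we also have

$$\sum_j\frac{\cos jk\,\cos jk'}j=-\frac12\log|p^2-p'^2| .$$

The measure $d\varphi$ has total mass $\pi/2$. Changing to the variable $x=tp$, we obtain the exact formula

$$M=t^{-1/8}e^{I[\varphi]} .$$

By (15), $\varphi$ is $\varphi_y$ with $y=\ell/t$, except for an extra factor $\sqrt{(2t-x)_+/(2t+x)}$ inside the arctangent.

This factor differs from 1 by at most $x/t$. Also $x\,\partial_x[(1-yx)/(1+yx)]$ is bounded uniformly in $y$. Differentiation therefore gives

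$$|\partial_x(\varphi-\varphi_y)|\le\frac Ct\,e^{-x}\big(1+|2t-x|^{-1/2}\big).$$

The potential of $d(\varphi-\varphi_y)$ with kernel $\log|x^2-x'^2|$ is thus at most $(C/t)\log(2+x)$ in modulus. Since $\int\log(2+x)\,|d\varphi_y|\le C$, we get $I[\varphi]-I[\varphi_y]=O(1/t)$, uniformly in $y$. This proves the first formula.

For $y\le1$ the same bounds hold after one derivative in $y$. Therefore

$$t^{1/8}M_d=F(0)-F(y)+O\big(\min(y,1)/t\big).$$

To first order in $y$, $\varphi_y(x)=\varphi_0((1+y)x)$, which gives $F'(0)=-F(0)/8$. The function $F$ is nonincreasing, because $M$ increases with $m_0$. Hence $F(0)-F(y)\ge c\min(y,1)$, and the second formula follows. ∎

Some values of the exact function are listed in Table 1. For the Ising chain they are close to the measurements of [6], which were made on a grid of spacing $0.002$ in the initial magnetization. The Potts data of [2] refer to heat-bath dynamics and need not agree with ours. They are shown only for comparison.

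| $q$ | $b$ | $m_0$ | $\chi$ from (4) and (8) | published measurement |
|---|---|---|---|---|
| 2 | 2 | 0.50 | 0.646 | 0.650, imaginary time [6] |
| 2 | 4 | 0.20 | 0.383 | 0.382, imaginary time [6] |
| 3 | 2 | 0.14 | 0.182 | 0.180, heat bath [2] |
| 3 | 4 | 0.14 | 0.238 | 0.233, heat bath [2] |
| 3 | 2 | 0.40 | 0.518 | 0.531, heat bath [2] |
| 3 | 4 | 0.40 | 0.654 | 0.692, heat bath [2] |

*Table 1. The characteristic function evaluated from the closed formula, together with published values.*

The shape of the function is seen most easily in Zheng's effective dimension, defined by $\chi=b^{x(b,m_0)}m_0$. For $q=2,3$ and small $m_0$, equation (4) gives $\ell\propto m_0^{-q}$. So $x_0=\frac12$ for the Ising model and $x_0=\frac13$ for the three-state model, in agreement with boundary conformal field theory [16]. For $q=3$ the next order is

$$x(b,m_0)=\frac13+\frac54\,\frac{b^{1/3}-1}{\log b}\;m_0+O(m_0^2).$$

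Thus $x$ rises at small $m_0$, although it vanishes at $m_0=1$. The same nonmonotonic behaviour was observed in [2]. For $q=4$ we find $\ell\simeq\pi^{-1}\exp(\pi/\sqrt{m_0})$. Here $x_0=0$, so the exponent carries no information while $\chi$ remains nontrivial.

Near $m_0=1$ one has $\ell\simeq qr$. The initial field $h=-\log r$ then transforms as $h\to h+\log b$. For the present dynamics this excludes the linear rescaling proposed in [3].

Finally, Theorem 1 has two other readings. In equilibrium, $h$ is a boundary field of the critical two-dimensional Potts model in its anisotropic limit. Varying $h$ traces a critical line that is not a line of fixed points, a situation about which [2] asked. Equation (4) is the exact extrapolation length along this line.

The theorem also describes a stochastic relaxation. Let $\phi(\sigma)=\langle\sigma|0\rangle$. The probability distribution proportional to $\phi(\sigma)\langle\sigma|\psi(t,m_0)\rangle$ solves a master equation with single-spin rates $\phi(\sigma')/(q\phi(\sigma))$. These rates satisfy detailed balance with respect to $\phi^2$. The process starts from this equilibrium taken at twice the temperature and in the field $h$. Lemma 3 gives $\langle0|\psi(t+\ell,1)\rangle\ge c$. By (5) and the Cauchy–Schwarz inequality, the distribution at time $t$ is therefore within $C(\ell/L)^3$, in total variation, of the distribution from the ordered start at time $t+\ell$.

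In conclusion, we have determined the critical characteristic function in closed form for the imaginary-time relaxation of the two-, three- and four-state Potts models. An arbitrary initial magnetization is produced by one commuting transfer matrix, and this matrix acts as a shift of time up to a third-order error. For the infinite Ising chain, generalized scaling is proved for all initial magnetizations. For $q=3,4$, its validity for the differences (2) is reduced to ordinary scaling from the ordered state, and the crossover region $\ell\sim L$ remains to be solved. The characteristic function of the heat-bath dynamics is still open.
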